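\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\F}{\mathscr{F}}

\title{A direct construction of non-negative solutions\\ of stochastic equations with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent\textit{Abstract.} We give a short proof of the theorems of Fu and Li on unique non-negative strong solutions of jump-type stochastic equations. A bounded test function shows that any two approximate solutions are close in probability. This one estimate gives both pathwise uniqueness and the convergence of Euler approximations. The proof uses no weak solutions, no compactness and no inequality of Gronwall or Bihari type. It treats the Lipschitz and non-Lipschitz cases together and does not need the modulus of the drift to be concave.
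\end{quote}

\section{Introduction}

Many models of populations and interest rates lead to stochastic equations on the half line whose coefficients are not Lipschitz. A typical one is
\begin{equation}\label{1.1}
dx(t)=\sqrt{x(t)}\,dB(t)+x(t-)^{1/\alpha}dz(t)+(1-x(t))\,dt,
\end{equation}
where $\{B(t)\}$ is a Brownian motion and $\{z(t)\}$ is a spectrally positive stable process of index $1<\alpha<2$. For equations without jumps, Yamada and Watanabe (1971) proved pathwise uniqueness when the drift and the diffusion coefficient have moduli of continuity $r$ and $\rho$, with $r$ concave and
\[
\int_{0+}\frac{dz}{r(z)}=\int_{0+}\frac{dz}{\rho(z)^2}=\infty .
\]
Fu and Li (2010) showed that moduli of the same kind suffice for jump-type equations if the kernel of the compensated Poisson integral is non-decreasing. Their Theorems~5.1 and~5.2 give a unique non-negative strong solution under such conditions, and their Theorem~2.5 does so under Lipschitz conditions without monotonicity.

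The proof of Fu and Li in the non-Lipschitz case has three stages. Pathwise uniqueness comes from smooth approximations of $|x|$ and a nonlinear Gronwall argument. A weak solution comes from tightness, Skorokhod's representation, a martingale problem and martingale representation theorems. The Yamada--Watanabe theorem then gives a strong solution; see Barczy \textit{et al.}\ (2015) for its version with jumps. The extensions by Li and Mytnik (2011), Dawson and Li (2012), Li and Pu (2012) and Xi and Zhu (2019) also pass through weak solutions.

For continuous equations one can instead prove that the Euler approximations form a Cauchy sequence; see Yamada (1978), Alyushina (1987), Krylov (1990) and Lan and Wu (2014). The closest work of this kind with jumps that we know is Zhao (2008). It combines the Yamada--Watanabe functions with a nonlinear Gronwall argument. It assumes a drift linear in the state, no uncompensated jumps, a square-integrable kernel and a concave $\rho^2$, so it does not give the theorems of Fu and Li.

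The aim of this paper is to prove those three theorems in full by one elementary estimate. We put both moduli into the derivative of a test function, which up to smoothing and normalization is
\begin{equation}\label{1.2}
w(z)=\Big(n-\int_z^a\frac{ds}{\rho(s)^2}\Big)^+\wedge\frac1{r(z)},\qquad 0<z<a .
\end{equation}
The bounds $w\le 1/r$ and $w'\le1/\rho^2$ keep the drift in It\^o's formula below a constant independent of $n$, while $\int_0^aw\to\infty$ as $n\to\infty$. Dividing by this integral gives a function that rises from $0$ to $1$ on $[0,a]$ and produces an arbitrarily small positive drift. Optional stopping then bounds the probability that two approximate solutions ever differ by more than $a$ on a bounded time interval. No integral inequality remains to be solved.

Each half of (\ref{1.2}) is classical. The first comes from Yamada and Watanabe (1971). The second is Osgood's function, used for stochastic equations by Fang and Zhang (2005) and Lan and Wu (2014). Xi and Zhu (2019) also prove uniqueness with a single test function, under a different condition. Our handling of the Euler error follows Krylov (1990). The use of the sign of the jumps, the first moment bound and the insertion of the rare jumps follow Fu and Li (2010). What we add is the combination (\ref{1.2}), the resulting Proposition~\ref{p3.3}, and a single condition containing all three sets of hypotheses. We do not recover the further cases treated by Li and Mytnik (2011) and Li and Pu (2012).

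Section~2 states the conditions and introduces a truncated equation. Section~3 proves the main estimate and pathwise uniqueness, and Section~4 solves the truncated equation. The main results, Theorem~\ref{t5.2} and Corollary~\ref{c5.3}, are in Section~5. Section~6 gives two examples.

We work on a filtered probability space $(\Omega,\F,\F_t,\P)$ with the usual hypotheses. Only basic stochastic calculus is assumed, as in Ikeda and Watanabe (1989, Chapter~II) and Protter (2003). We write $\|\cdot\|$ for the supremum norm and
\[
\Delta_lf(z)=f(z+l)-f(z),\qquad D_lf(z)=\Delta_lf(z)-lf'(z),\qquad \Theta(z)=|z|\wedge z^2 .
\]
Note that $\Theta(cz)\le(c\vee c^2)\Theta(z)$ for $c\ge0$.

\section{Preliminaries and conditions}

Let $\mu_0$ and $\mu_1$ be $\sigma$-finite Borel measures on complete separable metric spaces $U_0$ and $U_1$. Fix a Borel set $U_2\subset U_1$ with $\mu_1(U_1\setminus U_2)<\infty$. The \textit{noise} consists of an $(\F_t)$-Brownian motion $\{B(t)\}$ and two $(\F_t)$-Poisson point processes with characteristic measures $\mu_0$ and $\mu_1$, all three independent. We denote the corresponding random measures by $N_0$ and $N_1$, and the compensated version of $N_0$ by $\tilde N_0$. The coefficients are as follows:
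\begin{itemize}
\item $\sigma$ and $b$ are continuous on $\R$, with $\sigma(x)=0$ and $b(x)\ge0$ for $x\le0$;
\item $g_0$ is Borel on $\R\times U_0$, with $g_0(x,u)=0$ for $x\le0$ and $x+g_0(x,u)\ge0$ for $x>0$;
\item $g_1$ is Borel on $\R\times U_1$, with $x+g_1(x,u)\ge x\wedge0$.
\end{itemize}
Fu and Li require $x+g_1(x,u)\ge0$; the weaker form above survives truncation. Given a non-negative $\F_0$-measurable $x(0)$, the equation is
\begin{equation}\label{2.1}
\begin{split}
x(t)=x(0)&+\int_0^t\sigma(x(s-))dB(s)+\int_0^t\!\int_{U_0}g_0(x(s-),u)\tilde N_0(ds,du)\\
&+\int_0^tb(x(s-))ds+\int_0^t\!\int_{U_1}g_1(x(s-),u)N_1(ds,du).
\end{split}
\end{equation}
Solutions are c\`adl\`ag and adapted. A solution is \textit{strong} if it is adapted to the augmented filtration generated by $x(0)$ and the noise. The \textit{reduced equation} is (\ref{2.1}) with the last integral taken over $U_2$.

\begin{proposition}\label{p2.1}
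Every solution of (\ref{2.1}), or of the reduced equation, is non-negative.
\end{proposition}

\begin{proof}
Let $f(x)=e^{1/x}$ for $x<0$ and $f(x)=0$ for $x\ge0$. This function is smooth and non-increasing. The expressions $f'\sigma$, $f''\sigma^2$, $f'g_0$ and $\Delta_{g_0(x,u)}f(x)$ vanish identically. Hence It\^o's formula reads
\[
f(x(t))=\int_0^t(f'b)(x(s-))ds+\int_0^t\!\int\Delta_{g_1(x(s-),u)}f(x(s-))N_1(ds,du).
\]
Both integrands are non-positive, so $f(x(t))=0$ for all $t$.
\end{proof}

For a pair of points $x,y$ we write $h=x-y$ and $l_i=g_i(x,u)-g_i(y,u)$. Our two conditions are:
\begin{itemize}
\item[(2.a)] For some $K\ge0$ and all $x\ge0$,
\[
b(x)+\int_{U_2}|g_1(x,u)|\mu_1(du)\le K(1+x).
\]
\item[(2.b)] For each integer $m\ge1$ there are a constant $C_m$ and non-decreasing functions $r_m(z)\ge z$ and $\rho_m(z)\ge\sqrt z$ on $(0,\infty)$ such that
\begin{equation}\label{2.2}
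\int_{0+}\frac{dz}{r_m(z)}=\int_{0+}\frac{dz}{\rho_m(z)^2}=\infty
\end{equation}
and, for $0\le y<x\le m$,
\begin{equation}\label{2.3}
\begin{split}
&\frac{[b(x)-b(y)]^+}{r_m(h)}+\frac{[\sigma(x)-\sigma(y)]^2}{\rho_m(h)^2}+\int_{U_2}\frac{|l_1|}{r_m(h)}\,d\mu_1\\
&\qquad+\int_{U_0}\Big[\Theta\Big(\frac{l_0^+}{\rho_m(h)}\Big)+\Theta\Big(\frac{l_0^-}{h}\Big)\Big]d\mu_0\le C_m .
\end{split}
\end{equation}
\end{itemize}

The hypotheses of Theorems~5.1, 5.2 and~2.5 of Fu and Li (2010) include (2.a) and, respectively, (I), (II) and (III) below. These are required for each $m\ge1$ and $0\le y<x\le m$. Here $r_m$ and $\rho_m$ are non-negative non-decreasing functions satisfying (\ref{2.2}), $K_m$ is a constant, and $f_m\ge0$ satisfies $\int\Theta(f_m)d\mu_0<\infty$.
\begin{itemize}
\item[(I)] We have $l_0\ge0$, $b=b_1-b_2$ with $b_2$ non-decreasing, and
\begin{gather*}
|b_1(x)-b_1(y)|+\int_{U_2}|l_1|d\mu_1\le r_m(h),\\
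[\sigma(x)-\sigma(y)]^2+\int_{U_0}\Theta(l_0)d\mu_0\le\rho_m(h)^2 .
\end{gather*}
\item[(II)] As in (I), but with the last inequality replaced by $|\sigma(x)-\sigma(y)|\le\rho_m(h)$ and $l_0\le\rho_m(h)f_m(u)$.
\item[(III)] $|\sigma(x)-\sigma(y)|+|b(x)-b(y)|+\int_{U_2}|l_1|d\mu_1\le K_mh$ and $|l_0|\le K_mhf_m(u)$.
\end{itemize}
Their remaining hypotheses, such as the concavity of $r_m$, will not be used.

\begin{proposition}\label{p2.2}
Each of (I), (II) and (III) implies (2.b).
\end{proposition}

\begin{proof}
In cases (I) and (II), replace $r_m(z)$ by $r_m(z)\vee z$ and $\rho_m(z)^2$ by $\rho_m(z)^2\vee z$. This preserves (\ref{2.2}). Indeed, for non-decreasing $\gamma$, either $\gamma(z)\ge z$ near zero, or $\gamma(t)<t$ for arbitrarily small $t$, and for such $t$ we have $\int_{t/2}^t(\gamma(z)\vee z)^{-1}dz\ge1/2$. The first three terms of (\ref{2.3}) are then bounded, and $l_0^-=0$. The last term is at most $1\vee\rho_m(m)$ in case (I) and at most $\int\Theta(f_m)d\mu_0$ in case (II).

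In case (III), take $r_m(z)=\rho_m(z)^2=z$. The first three terms are again bounded, and the last is at most $\int\Theta(K_m\sqrt m\,f_m)d\mu_0$.
\end{proof}

From now on (2.a,b) are in force. Until the end of Section~4 we fix $m$, omit it from the notation, and \textit{replace each coefficient by its value at $(x\vee0)\wedge m$}. The new coefficients have the three properties listed at the start of this section. They satisfy (\ref{2.3}) for all real $y<x$, since truncation preserves order and does not increase distances. Put
\[
q(x,y)=[\sigma(x)-\sigma(y)]^2+|b(x)-b(y)|+\int_{U_0}\Theta(l_0)d\mu_0+\int_{U_2}|l_1|d\mu_1 .
\]
Condition (\ref{2.2}) forces $r(0+)=\rho(0+)=0$. By (\ref{2.3}) and the continuity of $b$, the function $q$ is bounded and tends to zero uniformly as $x-y\to0$. Taking $y=0$ and using (2.a), we see that $\sigma^2+|b|+\int_{U_0}\Theta(g_0)d\mu_0+\int_{U_2}|g_1|d\mu_1$ is bounded too. So for any predictable process $y$ we can define
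\begin{align*}
J_t(y)={}&\int_0^t\sigma(y(s))dB(s)+\int_0^t\!\int_{U_0}g_0(y(s),u)\tilde N_0(ds,du)\\
&+\int_0^tb(y(s))ds+\int_0^t\!\int_{U_2}g_1(y(s),u)N_1(ds,du).
\end{align*}
With $x_-(s)=x(s-)$, the $m$th \textit{truncated equation} is
\begin{equation}\label{2.4}
x(t)=x(0)+J_t(x_-).
\end{equation}

\begin{lemma}\label{l2.3}
There is a constant $c$ such that, for all predictable $y,y_1,y_2$,
\begin{gather}
\E|J_t(y)-J_s(y)|\le c\sqrt{t-s},\qquad 0\le t-s\le1,\label{2.5}\\
\E|J_t(y_1)-J_t(y_2)|\le\sqrt Q+2Q,\qquad Q=\E\int_0^tq(y_1(s),y_2(s))ds.\label{2.6}
\end{gather}
\end{lemma}

\begin{proof}
In $J_t(y_1)-J_t(y_2)$, split the compensated integral according to whether $|l_0|\le1$. The part with $|l_0|\le1$ plus the Brownian integral has second moment at most $Q$. The sum of the other terms has first absolute moment at most $2Q$. This proves (\ref{2.6}). The same splitting applied to $J_t(y)-J_s(y)$ proves (\ref{2.5}).
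\end{proof}

\section{Stability and pathwise uniqueness}

In this section we build the test function and use it to compare two approximate solutions of (\ref{2.4}).

\begin{lemma}\label{l3.1}
For $0<a\le1$ there are smooth functions $v$ with compact support in $(0,a)$ and with $\int_0^av(z)dz$ arbitrarily large, such that
\begin{equation}\label{3.1}
0\le v(z)\le1/r(z),\qquad v'(z)\le1/\rho(z)^2,\qquad z>0 .
\end{equation}
\end{lemma}

\begin{proof}
Define $w$ by (\ref{1.2}) on $(0,a)$ and let it vanish elsewhere. As $n\to\infty$ it increases to $1/r$ on $(0,a)$, so $\int w\to\infty$ by (\ref{2.2}). Fix $n$. By (\ref{2.2}) again, $w$ vanishes on some interval $(0,2\delta]$. Since $1/r$ and $1/\rho^2$ are non-increasing,
\[
w(z)\le1/r(z),\qquad w(z')-w(z)\le(z'-z)/\rho(z)^2,\qquad 0<z<z'.
\]
For the same reason these inequalities hold for $w(\cdot+s)$ whenever $s>0$. Hence we may take $v(z)=\int w(z+s)\eta(s)ds$, where $\eta$ is a smooth probability density with compact support in $(0,\delta)$.
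\end{proof}

For a smooth function $\phi$ with bounded derivatives, put
\begin{align*}
G\phi(z;x,y)={}&\phi'(z)[b(x)-b(y)]+\tfrac12\phi''(z)[\sigma(x)-\sigma(y)]^2\\
&+\int_{U_2}\Delta_{l_1}\phi(z)\,d\mu_1+\int_{U_0}D_{l_0}\phi(z)\,d\mu_0 .
\end{align*}
Then $|G\phi|\le2(\|\phi'\|+\|\phi''\|)\|q\|$. Applying this bound to $\phi(\cdot+z'-z)-\phi$ gives
\begin{equation}\label{3.2}
|G\phi(z';x,y)-G\phi(z;x,y)|\le c_\phi|z'-z|,\qquad c_\phi=2(\|\phi''\|+\|\phi'''\|)\|q\| .
\end{equation}

\begin{lemma}\label{l3.2}
For $0<a\le1$ and $\varepsilon>0$ there is a smooth $\phi:\R\to[0,1]$ such that $\phi(0)=0$, $\phi(z)=1$ for $|z|\ge a$, and
\[
G\phi(x-y;x,y)\le\varepsilon,\qquad x,y\in\R .
\]
\end{lemma}

\begin{proof}
Let $V(z)=\int_0^{|z|}v(s)ds$ with $v$ from Lemma~\ref{l3.1}. It is enough to show that $GV(h;x,y)\le4C$, where $C$ is the constant in (\ref{2.3}). For then $\phi=V/V(a)$ works as soon as $V(a)\ge4C/\varepsilon$.

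By symmetry we may assume $h\ge0$. If $h=0$, all terms vanish. If $h\ge a$, then $V$ is maximal at $h$ and $V'(h)=V''(h)=0$, so $GV\le0$. Let $0<h<a$. Since $V$ is even and non-decreasing on $\R_+$, (\ref{3.1}) gives
\begin{equation}\label{3.3}
\Delta_lV(h)\le V(h+|l|)-V(h)\le|l|/r(h),\qquad l\in\R .
\end{equation}
By (\ref{3.1}) and (\ref{3.3}), the first three terms of $GV$ are bounded by the first three terms of (\ref{2.3}). For the fourth we estimate $D_lV(h)$ in three cases.

\textit{Case $l\ge0$.} For $s\ge0$ we have $v(h+s)-v(h)\le s/\rho(h)^2$ and also
\[
v(h+s)-v(h)\le\int_h^1\frac{dz}{\rho(z)^2}\le\frac1{\rho(h)}\int_0^1\frac{dz}{\sqrt z}=\frac2{\rho(h)} .
\]
Integrating over $s\in[0,l]$ gives $D_lV(h)\le2\Theta(l/\rho(h))$.

\textit{Case $-h/2\le l<0$.} On $[h/2,h]$ we have $V''(z)\le1/z\le2/h$. Taylor's formula and $h\le1$ give $D_lV(h)\le l^2/h\le\Theta(l/h)$.

\textit{Case $l<-h/2$.} By (\ref{3.1}), (\ref{3.3}) and $r(h)\ge h$, we have $D_lV(h)\le2|l|/h\le4\Theta(l/h)$.

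Thus the fourth term of $GV$ is at most four times the fourth term of (\ref{2.3}).
\end{proof}

\begin{proposition}\label{p3.3}
For $0<a\le1$ and $\varepsilon>0$ there is a constant $c_{a,\varepsilon}$ with the following property. Let $y_1,y_2$ be predictable and let $x_i(t)=x(0)+J_t(y_i)$. Then for every bounded stopping time $\tau$,
\begin{equation}\label{3.4}
\P\Big\{\sup_{s\le\tau}|x_1(s)-x_2(s)|>a\Big\}\le\varepsilon\,\E[\tau]+c_{a,\varepsilon}\sum_{i=1}^2\E\int_0^\tau|x_i(s)-y_i(s)|ds .
\end{equation}
\end{proposition}

\begin{proof}
Take $\phi$ from Lemma~\ref{l3.2}. Let $\zeta=x_1-x_2$ and $T=\tau\wedge\inf\{s:|\zeta(s)|>a\}$. On the event in (\ref{3.4}) we have $\phi(\zeta(T))=1$. Since $\phi$ and $G\phi$ are bounded, It\^o's formula and optional stopping bound the probability of this event by
\[
\E[\phi(\zeta(T))]=\E\int_0^TG\phi(\zeta(s);y_1(s),y_2(s))ds .
\]
Replacing $\zeta(s)$ by $y_1(s)-y_2(s)$ makes the integrand at most $\varepsilon$. By (\ref{3.2}), this replacement changes the integrand by at most $c_\phi\sum_i|x_i(s)-y_i(s)|$.
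\end{proof}

\begin{corollary}\label{c3.4}
Let $\tau$ be a stopping time. Two c\`adl\`ag adapted processes with initial value $x(0)$ that satisfy (\ref{2.4}) on $[0,\tau)$ agree on $[0,\tau)$. The same is true with $[0,\tau]$ in place of $[0,\tau)$.
\end{corollary}

\begin{proof}
Let $y_1,y_2$ be the left limits of the two processes and put $x_i=x(0)+J(y_i)$. Then $x_i$ equals the $i$th process wherever that process satisfies (\ref{2.4}). In particular, $x_i(s)=y_i(s)$ for all but countably many $s\le\tau$. So the last term of (\ref{3.4}) vanishes for the stopping time $t\wedge\tau$. Since $\varepsilon$, $a$ and $t$ are arbitrary, $x_1=x_2$ on $[0,\tau]$.
\end{proof}

\section{Euler approximations}

The same estimate now gives a solution on the given probability space.

\begin{proposition}\label{p4.1}
The truncated equation (\ref{2.4}) has a non-negative solution.
\end{proposition}

\begin{proof}
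For $n\ge1$ define $x_n$ and $y_n$ successively on the intervals $(k/n,(k+1)/n]$ by
\[
x_n(t)=x(0)+J_t(y_n),\qquad y_n(s)=x_n(k/n)\quad\text{for }k/n<s\le(k+1)/n .
\]
By (\ref{2.5}) we have $\E|x_n(s)-y_n(s)|\le c/\sqrt n$. Hence (\ref{3.4}) gives
\[
\limsup_{n,j\to\infty}\P\Big\{\sup_{s\le t}|x_n(s)-x_j(s)|>a\Big\}\le\varepsilon t
\]
for every $\varepsilon>0$. So $\{x_n\}$ is Cauchy for uniform convergence in probability on bounded intervals, and it has a c\`adl\`ag adapted limit $x$.

For each $s>0$ we also have $y_n(s)\to x(s)$ in probability. By bounded convergence,
\[
\E\int_0^tq(y_n(s),x(s-))ds=\E\int_0^tq(y_n(s),x(s))ds\to0 .
\]
Then (\ref{2.6}) shows that $J_t(y_n)\to J_t(x_-)$ in $L^1$, so $x$ solves (\ref{2.4}). It is non-negative by Proposition~\ref{p2.1}, applied to the truncated coefficients.
\end{proof}

\section{Strong solutions}

We return to the original coefficients. It remains to remove the truncation and to insert the jumps with marks in $U_1\setminus U_2$.

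\begin{proposition}\label{p5.1}
The reduced equation has a non-negative solution $x$. If $\tau$ is a stopping time and a non-negative c\`adl\`ag adapted process with initial value $x(0)$ satisfies the reduced equation on $[0,\tau)$, then it equals $x$ on $[0,\tau)$.
\end{proposition}

\begin{proof}
Let $x^m$ solve the $m$th truncated equation and let $\tau_m=\inf\{t:x^m(t)\ge m\}$. For $n\ge m$, the process $x^n$ satisfies the $m$th truncated equation up to and including its first entrance time into $[m,\infty)$. By Corollary~\ref{c3.4} it equals $x^m$ up to and including that time, which is therefore $\tau_m$. In particular $\tau_m\le\tau_n$.

After compensating $N_1$, condition (2.a) shows that $x^m(t)-x(0)$ is a martingale plus a drift of rate at most $K(1+x^m(t))$. So for each $k\ge1$ the process $1_{\{x(0)\le k\}}e^{-Kt}(1+x^m(t))$ is a non-negative supermartingale. Stopping it at $t\wedge\tau_m$ gives
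\[
\P\{\tau_m\le t\}\le\P\{x(0)>k\}+e^{Kt}\,\frac{1+k}{1+m}.
\]
Letting $m\to\infty$ and then $k\to\infty$, we find that $\tau_m\to\infty$ almost surely. The process $x$ that equals $x^m$ on $[0,\tau_m]$ for every $m$ solves the reduced equation.

For the second assertion, let $T_m$ be the first time at which either process enters $[m,\infty)$. Both satisfy the $m$th truncated equation on $[0,\tau\wedge T_m)$, so they agree there by Corollary~\ref{c3.4}. Since their paths are c\`adl\`ag, $T_m\to\infty$.
\end{proof}

\begin{theorem}\label{t5.2}
Suppose that (2.a,b) hold. For every non-negative $\F_0$-measurable $x(0)$, equation (\ref{2.1}) has a pathwise unique solution. This solution is non-negative and strong.
\end{theorem}

\begin{proof}
If $\mu_1(U_1\setminus U_2)=0$, existence and uniqueness follow from Propositions~\ref{p2.1} and~\ref{p5.1}. Otherwise let $(S_k,u_k)$, $k\ge1$, be the atoms of $N_1$ with marks in $U_1\setminus U_2$, in order of time, and put $S_0=0$. Almost surely the $S_k$ are finite and tend to infinity, and neither Poisson measure has another atom at these times. By its strong Markov property, the noise shifted by $S_k$ is a noise of the same kind relative to $(\F_{S_k+t})$.

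A c\`adl\`ag adapted process solves (\ref{2.1}) if and only if, for every $k\ge0$,
\begin{itemize}
\item[(i)] $t\mapsto x(S_k+t)$ satisfies the reduced equation with the shifted noise for $t<S_{k+1}-S_k$;
\item[(ii)] $x(S_{k+1})=x(S_{k+1}-)+g_1(x(S_{k+1}-),u_{k+1})$.
\end{itemize}
Given $x(S_k)\ge0$, Proposition~\ref{p5.1} provides exactly one non-negative process satisfying (i) on $[S_k,S_{k+1})$. It has a finite left limit at $S_{k+1}$, because the solution in that proposition exists for all times. Then (ii) determines $x(S_{k+1})\ge0$. Induction on $k$ gives a unique non-negative solution, and by Proposition~\ref{p2.1} there are no other solutions.

Finally, the construction can be carried out in the augmented filtration generated by $x(0)$ and the noise. The resulting process also solves (\ref{2.1}) relative to $(\F_t)$. Hence the unique solution is strong.
\end{proof}

By Proposition~\ref{p2.2}, this contains Theorems~2.5, 5.1 and~5.2 of Fu and Li (2010).

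\begin{corollary}\label{c5.3}
Under (2.a) and any one of (I), (II) and (III), equation (\ref{2.1}) has a unique non-negative strong solution.
\end{corollary}

\section{Applications}

We check the conditions in two examples of the kind considered by Fu and Li. In both, the coefficients are extended to $x<0$ by their values at zero.

The first is the equation of a continuous state branching process with immigration. Let $\nu_0$ and $\nu_1$ be measures on $(0,\infty)$ with $\int\Theta(z)\nu_0(dz)+\int(1\wedge z)\nu_1(dz)<\infty$. Take $\mu_0=\nu_0(dz)du$ on $U_0=(0,\infty)^2$, $\mu_1=\nu_1$ on $U_1=(0,\infty)$, and $U_2=(0,1]$. For $c,\gamma\ge0$ and $\beta\in\R$, put
\[
\sigma(x)=\sqrt{cx},\qquad b(x)=\gamma+\beta x,\qquad g_0(x,(z,u))=z1_{\{u\le x\}},\qquad g_1(x,z)=z .
\]
Then $l_1=0$ and $\int\Theta(l_0)d\mu_0=h\int\Theta\,d\nu_0$. So (2.a) and (I) hold with $r_m$ and $\rho_m^2$ linear, and Corollary~\ref{c5.3} applies.

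The second example mixes a monotone H\"older kernel with a Lipschitz one. Let $\{z_0(t)\}$ and $\{y_0(t)\}$ be centered L\'evy processes without Gaussian part, with jumps in $(0,\infty)$ and $(0,1]$ respectively. Let $\{z_1(t)\}$ be a subordinator without drift. We assume that these processes and $\{B(t)\}$ are independent.

\begin{corollary}
Suppose that $\sigma$ and $\psi$ are locally $1/2$-H\"older on $\R_+$ and vanish at zero, and that $\psi$ is non-decreasing. Suppose that $b$ is locally Lipschitz, with $b(0)\ge0$ and $b(x)\le K(1+x)$. Then there is a unique non-negative strong solution to
\[
dx(t)=\sigma(x(t))dB(t)+\psi(x(t-))dz_0(t)-x(t-)dy_0(t)+b(x(t))dt+dz_1(t).
\]
\end{corollary}

\begin{proof}
Let $N_0$ be the jump measure of $z_0-y_0$ on $U_0=[-1,0)\cup(0,\infty)$, so that $\int\Theta(z)\mu_0(dz)<\infty$. Put $g_0(x,z)=\psi(x)z$ for $z>0$ and $g_0(x,z)=xz$ for $z<0$. Choose $g_1$ and $U_2$ as in the first example. For $0\le y<x\le m$ we have $l_0^+\le c_m\sqrt h\,|z|$ for some constant $c_m$, and $l_0^-\le h|z|$. Thus (2.a,b) hold with $r_m(z)=\rho_m(z)^2=z$, and Theorem~\ref{t5.2} applies.
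\end{proof}

Equation (\ref{1.1}) is a special case, since $x^{1/\alpha}$ is locally $1/2$-H\"older for $1<\alpha<2$.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Alyushina, L.A. (1987): Euler polygonal lines for It\^o equations with monotone coefficients. \textit{Theory Probab. Appl.} \textbf{32}, 340--345.
\item Barczy, M., Li, Z. and Pap, G. (2015): Yamada--Watanabe results for stochastic differential equations with jumps. \textit{Int. J. Stoch. Anal.}; arXiv:1312.4485.
\item Dawson, D.A. and Li, Z. (2012): Stochastic equations, flows and measure-valued processes. \textit{Ann. Probab.} \textbf{40}, 813--857.
\item Fang, S. and Zhang, T. (2005): A study of a class of stochastic differential equations with non-Lipschitzian coefficients. \textit{Probab. Theory Related Fields} \textbf{132}, 356--390.
\item Fu, Z. and Li, Z. (2010): Stochastic equations of non-negative processes with jumps. \textit{Stochastic Process. Appl.} \textbf{120}, 306--330. Theorem numbers refer to the arXiv preprint of 2008.
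\item Ikeda, N. and Watanabe, S. (1989): \textit{Stochastic Differential Equations and Diffusion Processes}, 2nd ed. North-Holland/Kodansha.
\item Krylov, N.V. (1990): A simple proof of the existence of a solution to the It\^o equation with monotone coefficients. \textit{Theory Probab. Appl.} \textbf{35}, 583--587.
\item Lan, G. and Wu, J.-L. (2014): New sufficient conditions of existence, moment estimations and non confluence for SDEs with non-Lipschitzian coefficients. \textit{Stochastic Process. Appl.} \textbf{124}; arXiv:1404.0826.
\item Li, Z. and Mytnik, L. (2011): Strong solutions for stochastic differential equations with jumps. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{47}, 1055--1067.
\item Li, Z. and Pu, F. (2012): Strong solutions of jump-type stochastic equations. \textit{Electron. Commun. Probab.} \textbf{17}, no.~33, 1--13.
\item Protter, P.E. (2003): \textit{Stochastic Integration and Differential Equations}, 2nd ed. Springer.
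\item Xi, F. and Zhu, C. (2019): Jump type stochastic differential equations with non-Lipschitz coefficients: non confluence, Feller and strong Feller properties, and exponential ergodicity. \textit{J. Differential Equations} \textbf{266}; arXiv:1706.01393.
\item Yamada, T. (1978): Sur une construction des solutions d'\'equations diff\'erentielles stochastiques dans le cas non-lipschitzien. \textit{S\'eminaire de Probabilit\'es XII}, Lecture Notes in Math. \textbf{649}, 114--131.
\item Yamada, T. and Watanabe, S. (1971): On the uniqueness of solutions of stochastic differential equations. \textit{J. Math. Kyoto Univ.} \textbf{11}, 155--167.
\item Zhao, J. (2008): Strong solutions of a class of SDEs with jumps. arXiv:0810.1908.
\end{list}

\end{document}
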